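# The higher Auslander correspondence for exact categories, without localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi and Nasr-Isfahani proved that $n$-cluster tilting subcategories of exact categories correspond bijectively to $n$-Auslander exact categories. We give a short proof that uses only basic diagram lemmas and long exact Ext sequences. The quotient category of the earlier proofs is replaced by a full subcategory whose inflations are those of the ambient category. No form of idempotent completeness is assumed, and the case $n=1$ is proved along with the others.

## 1. Introduction

Categories are additive, and essentially small apart from the functor categories $\operatorname{Mod}\mathcal M$. Subcategories are full and closed under isomorphisms. We write $\rightarrowtail$ for inflations and $\twoheadrightarrow$ for deflations. A morphism is *admissible* if it is a deflation followed by an inflation. Fix $n\ge 1$.

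### The theorem

A subcategory $\mathcal M$ of an exact category $\mathcal E$ is *$n$-cluster tilting* [I1, J] if:

- **(C1)** every object has a left $\mathcal M$-approximation that is an inflation;
- **(C2)** every object has a right $\mathcal M$-approximation that is a deflation;
- **(C3)** $\mathcal M=\mathcal L=\mathcal R$, where
$$\mathcal L=\{X\mid \operatorname{Ext}^i_{\mathcal E}(X,\mathcal M)=0\text{ for }0<i<n\},\qquad \mathcal R=\{X\mid \operatorname{Ext}^i_{\mathcal E}(\mathcal M,X)=0\text{ for }0<i<n\}.$$

Let $\mathcal A$ be an exact category with enough projectives, and let $\mathcal P$ be its subcategory of projectives. Put $\mathcal T=\{T\mid\operatorname{Hom}(T,\mathcal P)=0\}$, and let $\mathcal F$ consist of the objects that admit an inflation into a projective. Note that $\operatorname{Hom}(\mathcal T,\mathcal F)=0$. One calls $\mathcal A$ an *$n$-Auslander exact category* [EN] if:

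- **(A1)** $(\mathcal T,\mathcal F)$ is a torsion pair, that is, every $A$ lies in a conflation $T\rightarrowtail A\twoheadrightarrow F$ with $T\in\mathcal T$ and $F\in\mathcal F$;
- **(A2)** every morphism with target in $\mathcal T$ is admissible with image in $\mathcal T$;
- **(A3)** $\operatorname{Ext}^i_{\mathcal A}(\mathcal T,\mathcal P)=0$ for $1\le i\le n$;
- **(A4)** $\operatorname{gl.dim}\mathcal A\le n+1$;
- **(A5)** every object has a left $\mathcal P$-approximation that is admissible.

Let $\operatorname{Mod}\mathcal M$ be the abelian category of additive functors $\mathcal M^{\rm op}\to\mathrm{Ab}$. For an object $X$ and a morphism $f$ of $\mathcal E$, put
$$hX=\mathcal E(-,X)|_{\mathcal M},\qquad [f]=\operatorname{coker}(hf)\in\operatorname{Mod}\mathcal M .$$
The subcategory $\operatorname{mod}_{\rm adm}\mathcal M$ consists of the functors isomorphic to $[f]$, where $f$ is an admissible morphism of $\mathcal E$ between objects of $\mathcal M$.

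An equivalence of exact categories is required to preserve and reflect conflations. An equivalence $(\mathcal E,\mathcal M)\simeq(\mathcal E',\mathcal M')$ must also identify $\mathcal M$ with $\mathcal M'$.

**Theorem A** (Ebrahimi–Nasr-Isfahani [EN]). *The assignment $(\mathcal E,\mathcal M)\mapsto\operatorname{mod}_{\rm adm}\mathcal M$ is a bijection from equivalence classes of $n$-cluster tilting subcategories of exact categories to equivalence classes of $n$-Auslander exact categories.*

### Earlier proofs

Theorem A extends the correspondences of Auslander and Iyama [I2] for algebras and of Beligiannis [Be] for abelian categories. The case $n=1$ is due to Henrard, Kvamme and van Roosmalen [HKR]. The proof in [EN] uses:

1. the localisation theory of exact categories [HR], to construct $\mathcal A/\mathcal T$, and the theorem of [HKR] that the quotient functor reflects admissible morphisms;
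2. the structure theory of $\operatorname{mod}_{\rm adm}\mathcal E$ from [HKR], transported to $\mathcal M$ through an adjunction and the Gabriel quotients of $\operatorname{Mod}\mathcal E$ and $\operatorname{Mod}\mathcal M$;
3. Jasso's theorem that $\mathcal M$ is an $n$-exact category [J]. (See [Kv] for its corrected form without weak idempotent completeness.)

Grevstad [Gr] isolated the part of the argument that is independent of $n$, stated as Theorem 2.1 below. He also showed that $\mathcal A/\mathcal T$ is equivalent, as an additive category, to the subcategory of second syzygies. His proof uses the same localisation theory and quotes structural results from [HKR] and [EN]. Chen [Ch] uses exact dg categories to generalise the case in which $\mathcal E$ is weakly idempotent complete and has enough injectives.

### What is new

The contribution is a proof of Theorem A that uses none of items 1–3. There are three simplifications.

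- We put an exact structure directly on the subcategory
$$\mathcal C=\{X\in\mathcal A\mid \operatorname{Hom}(\mathcal T,X)=0=\operatorname{Ext}^1_{\mathcal A}(\mathcal T,X)\}.$$
Its inflations are the inflations of $\mathcal A$ between its objects. Both the axioms and the comparison of admissible morphisms then take a few lines (Proposition 4.2).
- One observation about pullbacks (Lemma 3.2) replaces the reduction to $n=1$.
- One Ext formula (Lemma 6.1) gives both directions of the equivalence between rigidity of $\mathcal M$ and (A3).

Several ingredients are borrowed, and we prove each of them here. The subcategory $\mathcal C$ is the analogue of Gabriel's closed objects [Ga] and of the perpendicular categories of [GL]. Lemmas 3.3 and 4.1 and the torsion sequence in (2) adapt arguments of [HKR]. The division into two stages follows [Gr]. The final dimension shift is standard in cluster tilting theory [I1].

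## 2. Standard facts and plan

We quote the following textbook facts.

- **(S1)** An isomorphism-closed class of kernel–cokernel pairs is an exact structure provided that identities and composites of inflations are inflations, pushouts of inflations exist and are inflations, and pullbacks of deflations exist and are deflations. These are Keller's axioms in dual form [Ke, Appendix A], [Bü, Remark 2.4].
- **(S2)** The pushout of a conflation $X\rightarrowtail Y\twoheadrightarrow Z$ along $X\to X'$ is a conflation $X'\rightarrowtail Y'\twoheadrightarrow Z$. The induced map $X\to X'\oplus Y$ is an inflation, and $X'\oplus Y\to Y'$ is a deflation. The dual holds for pullbacks [Bü, Proposition 2.12].
- **(S3)** The pullback of an inflation along a deflation is an inflation with the same cokernel [Bü, Proposition 2.15 and its proof]. Hence the pullback of an admissible morphism along a deflation exists and is admissible.
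- **(S4)** If the outer components of a morphism of conflations are inflations, so is the middle one [Bü, Corollary 3.2].
- **(S5)** If $g$ has a kernel and some composite $gs$ is a deflation, then $g$ is a deflation [Bü, dual of Proposition 2.16].
- **(S6)** A reflective subcategory, meaning one whose inclusion has a left adjoint, is closed under all limits that exist in the ambient category. In particular it is closed under retracts and pullbacks [R, §4.5].

We also use the horseshoe lemma, the long exact sequences of Yoneda Ext, and dimension shifting [FS, Chapter 6].

Call $(\mathcal E,\mathcal M)$ a *pair* if $\mathcal E$ is exact, $\mathcal M$ is an additive subcategory closed under retracts, (C2) holds, and every object admits an inflation into an object of $\mathcal M$. Every $n$-cluster tilting subcategory gives a pair, since (C3) implies closure under finite sums and retracts.

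Following [Gr], a *Morita–Tachikawa category* is an exact category with enough projectives that satisfies (A1), (A2) and $\operatorname{Ext}^1(\mathcal T,\mathcal P)=0$. Every $n$-Auslander exact category is one.

**Theorem 2.1.** *The assignments $(\mathcal E,\mathcal M)\mapsto\operatorname{mod}_{\rm adm}\mathcal M$ and $\mathcal A\mapsto(\mathcal C,\mathcal P)$ are inverse bijections between equivalence classes of pairs and of Morita–Tachikawa categories.*

We prove this in Sections 3–5, and match the remaining axioms in Section 6.

## 3. From a pair to a Morita–Tachikawa category

Fix a pair $(\mathcal E,\mathcal M)$ and put $\mathcal A=\operatorname{mod}_{\rm adm}\mathcal M$. For each $X\in\mathcal E$ choose a conflation
$$\Omega X\rightarrowtail M_X\twoheadrightarrow X$$
whose deflation is a right $\mathcal M$-approximation. We call this deflation the *precover* of $X$.

The functor $h\colon\mathcal E\to\operatorname{Mod}\mathcal M$ preserves kernels and pullbacks, and it takes the chosen conflations to short exact sequences. For $M\in\mathcal M$, the functor $hM$ is projective.

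**Lemma 3.1.** *The functor $h$ is fully faithful. This uses only* (C2).

*Proof.* The composite $d\colon M_{\Omega X}\to M_X$ has cokernel $X$, and $hd$ has cokernel $hX$. By Yoneda's lemma,
$$\operatorname{Hom}(hX,hZ)=\{u\colon M_X\to Z\mid ud=0\}=\mathcal E(X,Z).\qquad\square$$

**Lemma 3.2.**

(a) *If $f'$ is a pullback of $f\colon X\to Y$ along $Y'\to Y$, then the composite $hY'\to hY\to[f]$ has kernel $\operatorname{im}hf'$, and hence image $[f']$.*

(b) *If $f$ is an admissible morphism (respectively, a deflation), then $[f]\cong[f_0]$ for an admissible morphism (respectively, a deflation) $f_0$ between objects of $\mathcal M$.*

(c) *If $p$ is a deflation and $M\in\mathcal M$, then the kernel of any morphism $hM\to[p]$ is $\operatorname{im}hq$ for some deflation $q\colon M'\twoheadrightarrow M$ with $M'\in\mathcal M$.*

*Proof.* (a) Since $h$ preserves pullbacks, $\operatorname{im}hf'$ is the preimage of $\operatorname{im}hf$.

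(b) Pull $f$ back along the precover of its target, using (S3). Then compose with the precover of the new source. The functor $h$ takes precovers to epimorphisms, so by (a) neither step changes $[f]$.

(c) The morphism lifts to $hg$, for some $g$ from $M$ to the target of $p$. Pull $p$ back along $g$, apply (a), and compose with the precover of the source. $\square$

By (b), $[f]\in\mathcal A$ for every admissible morphism $f$ of $\mathcal E$. In particular $hX=[0\to X]$ lies in $\mathcal A$.

**Lemma 3.3.** *The subcategory $\mathcal A$ is closed under extensions in $\operatorname{Mod}\mathcal M$, and so is an exact category.*

*Proof.* Let $0\to[f']\to G\to[f'']\to0$ be exact, where $f'\colon X'\to Y'$ and $f''\colon X''\to Y''$ are admissible morphisms between objects of $\mathcal M$. By the horseshoe lemma, $G\cong[f]$ for some
$$f=\begin{pmatrix}f'&a\\0&f''\end{pmatrix}\colon X'\oplus X''\to Y'\oplus Y'',$$
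with $[f']\to[f]$ induced by the inclusion of $Y'$. We show that $f$ is admissible.

Write $f'=m'p'$ and $f''=m''p''$ for the factorisations through the images $I'$ and $I''$. Let $k\colon K\rightarrowtail X''$ be the kernel of $f''$. Since $f\binom0k=\binom{ak}0$ and $[f']\to[f]$ is monic, $h(ak)$ lands in $\operatorname{im}hf'\subseteq hI'$. By Lemma 3.1, $ak=m'b$ for some $b\colon K\to I'$.

Push out $K\rightarrowtail X''\twoheadrightarrow I''$ along $b$ to obtain $I'\rightarrowtail I\twoheadrightarrow I''$. The maps $\binom{m'}0$ on $I'$ and $\binom a{f''}$ on $X''$ agree on $K$, so they induce $m\colon I\to Y'\oplus Y''$. Then $f$ is the composite
$$X'\oplus X''\xrightarrow{\,p'\oplus1\,}I'\oplus X''\longrightarrow I\xrightarrow{\ m\ }Y'\oplus Y''.$$
The first two maps are deflations, the second by (S2). The triple $(m',m,m'')$ is a morphism from $I'\rightarrowtail I\twoheadrightarrow I''$ to the split conflation $Y'\rightarrowtail Y'\oplus Y''\twoheadrightarrow Y''$. So $m$ is an inflation by (S4). $\square$

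Now write an admissible morphism $f=mp$ of $\mathcal E$ together with its kernel and cokernel:
$$K\overset{k}{\rightarrowtail}X\overset{p}{\twoheadrightarrow}I\overset{m}{\rightarrowtail}Y\overset{c}{\twoheadrightarrow}C .$$
Since $h$ preserves kernels, we obtain conflations in $\mathcal A$:
$$hK\rightarrowtail hX\twoheadrightarrow[k],\qquad [k]\rightarrowtail hY\twoheadrightarrow[f],\tag{1}$$
$$[p]\rightarrowtail[f]\twoheadrightarrow[m],\qquad [m]\rightarrowtail hC\twoheadrightarrow[c].\tag{2}$$
By (1), $h\colon\mathcal E\to\mathcal A$ preserves inflations and admissible morphisms. By Lemma 3.1, for every $Z\in\mathcal E$,
$$\operatorname{Hom}([f],hZ)=\{u\colon Y\to Z\mid uf=0\}=\mathcal E(C,Z).\tag{3}$$
Thus the essential image $h\mathcal E$ is reflective in $\mathcal A$, with reflection $[f]\to hC$.

**Proposition 3.4.** *The category $\mathcal A$ is a Morita–Tachikawa category, and*
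$$\mathcal P=h\mathcal M,\qquad \mathcal T=\{[p]\mid p\text{ a deflation}\},\qquad \mathcal C=h\mathcal E .$$

*Proof.* We keep the notation of (1)–(3).

*Projectives.* By (1), every object admits a deflation from some projective $hY$ with $Y\in\mathcal M$. So any projective is a retract of such an $hY$. By (S6) it has the form $hZ$. Then $Z$ is a retract of $Y$, so $Z\in\mathcal M$.

*The class $\mathcal T$.* By (3), $[f]\in\mathcal T$ if and only if $\mathcal E(C,\mathcal M)=0$. There is an inflation $C\rightarrowtail M$ with $M\in\mathcal M$, so this means that $C=0$, that is, $f$ is a deflation.

*Axiom* (A1). In (2) we have $[p]\in\mathcal T$, and $[m]\rightarrowtail hC\rightarrowtail hM$ shows that $[m]\in\mathcal F$.

*Axiom* (A2). Let $\varphi\colon[f]\to[e]$, where $e$ is a deflation and the target $Y$ of $f$ lies in $\mathcal M$. Lift the composite $hY\to[e]$ to $hg$, where $g$ maps $Y$ to the target of $e$. By Lemma 3.2(c), the kernel of $hY\to[e]$ is $\operatorname{im}hq$ for a deflation $q$ onto $Y$. So $\ker\varphi$ is the image of $\operatorname{im}hq$ in $[f]$. If $f'$ is the pullback of $f$ along $q$, then Lemma 3.2(a) gives the first of the isomorphisms
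$$\ker\varphi\cong[f'],\qquad \operatorname{im}\varphi\cong[q],\qquad \operatorname{coker}\varphi\cong[(e\ \ g)].$$
Here $f'$ is admissible by (S3), and $(e\ \ g)$ is a deflation by (S2). All three functors therefore lie in $\mathcal A$, so $\varphi$ is admissible. Its image $[q]$ lies in $\mathcal T$.

*The inclusion $h\mathcal E\subseteq\mathcal C$.* An object of $\mathcal T$ is $[f]$ for a deflation $f\colon X\twoheadrightarrow Y$ between objects of $\mathcal M$. By (3), $\operatorname{Hom}([f],hZ)=0$. By (3) applied to $k$, every morphism $[k]\to hZ$ extends to the projective $hY$. So $\operatorname{Ext}^1([f],hZ)=0$ by (1). In particular $\operatorname{Ext}^1(\mathcal T,\mathcal P)=0$.

*The inclusion $\mathcal C\subseteq h\mathcal E$.* Let $[f]\in\mathcal C$. Since $[p],[c]\in\mathcal T$, we have $[p]=0$ in (2), and the second conflation there splits. So $[f]\cong[m]$ is a retract of $hC$, and lies in $h\mathcal E$ by (S6). $\square$

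## 4. From a Morita–Tachikawa category to a pair

Let $\mathcal A$ be any Morita–Tachikawa category. In this section the arrows $\rightarrowtail$ and $\twoheadrightarrow$ always refer to $\mathcal A$. Call the objects of $\mathcal C$ *closed*, and call an inflation *dense* if its cokernel lies in $\mathcal T$.

By (A1), $\mathcal F=\{F\mid\operatorname{Hom}(\mathcal T,F)=0\}$. So $\mathcal F$ is closed under extensions, and $\mathcal P\subseteq\mathcal C\subseteq\mathcal F$. The long exact sequences give two facts.

- **(α)** In a conflation $X\rightarrowtail Y\twoheadrightarrow F$ with $Y$ closed, $X$ is closed if and only if $F\in\mathcal F$. Indeed, $\operatorname{Hom}(T,X)=0$ and $\operatorname{Ext}^1(T,X)\cong\operatorname{Hom}(T,F)$ for $T\in\mathcal T$.
- **(β)** If $F\rightarrowtail Z$ is dense, then every morphism from $F$ to a closed object extends uniquely to $Z$.

**Lemma 4.1.** *Every inflation $F\rightarrowtail Y$ with $Y$ closed factors as $F\rightarrowtail\overline F\rightarrowtail Y$, where $\overline F$ is closed and the first inflation is dense. Consequently, every $F\in\mathcal F$ has a dense inflation into a closed object $\overline F$, and $\mathcal C$ is reflective in $\mathcal A$.*

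*Proof.* Choose $T\rightarrowtail Y/F\twoheadrightarrow F'$ as in (A1), and put $\overline F=Y\times_{Y/F}T$. By (S2) and (S3) there are conflations
$$F\rightarrowtail\overline F\twoheadrightarrow T,\qquad \overline F\rightarrowtail Y\twoheadrightarrow F'.$$
By (α), $\overline F$ is closed. This applies to any $F\in\mathcal F$, with $Y$ projective.

Given $A\in\mathcal A$, choose $T\rightarrowtail A\twoheadrightarrow F$ as in (A1). Every morphism from $A$ to a closed object factors uniquely through $F$, and then uniquely through $\overline F$ by (β). $\square$

Define a *$\mathcal C$-conflation* to be a sequence $X\to Y\to Z$ of closed objects of the form
$$X\rightarrowtail Y\twoheadrightarrow F\rightarrowtail Z,\tag{4}$$
where $X\rightarrowtail Y\twoheadrightarrow F$ is a conflation and $F\rightarrowtail Z$ is dense.

**Proposition 4.2.** *The $\mathcal C$-conflations form an exact structure on $\mathcal C$, and $(\mathcal C,\mathcal P)$ is a pair. A morphism between closed objects is an inflation in $\mathcal C$ if and only if it is one in $\mathcal A$. The same holds for admissible morphisms.*

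*Proof.* The class of $\mathcal C$-conflations is closed under isomorphisms, and by (β) it consists of kernel–cokernel pairs in $\mathcal C$. We check (S1).

*Inflations.* If $X\rightarrowtail Y$ has closed source and target, then $F=Y/X$ lies in $\mathcal F$ by (α). So $X\to Y\to\overline F$ is a $\mathcal C$-conflation. Thus the inflations of $\mathcal C$ are exactly those of $\mathcal A$ between closed objects. They include the identities and are closed under composition.

*Pushouts.* Given (4) and a morphism $X\to X'$ in $\mathcal C$, form the pushout $X'\rightarrowtail G\twoheadrightarrow F$ in $\mathcal A$. Since $X',F\in\mathcal F$, also $G\in\mathcal F$. By (β), $\overline G$ is the pushout in $\mathcal C$. The composite $X'\rightarrowtail G\rightarrowtail\overline G$ is an inflation.

*Pullbacks.* Given (4) and a morphism $Z'\to Z$ in $\mathcal C$, apply (A2) to $Z'\to Z/F$. Its kernel is a dense inflation $F'\rightarrowtail Z'$, and $F'=F\times_ZZ'$. Pulling back along $F'\to F$ gives a conflation $X\rightarrowtail Y'\twoheadrightarrow F'$. Now $Y'=Y\times_ZZ'$ in $\mathcal A$, so $Y'$ is closed by (S6). Hence $X\to Y'\to Z'$ is a $\mathcal C$-conflation, and it is the required pullback.

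So $\mathcal C$ is exact.

*Admissible morphisms.* An admissible morphism of $\mathcal C$ has the form $Y\twoheadrightarrow F\rightarrowtail Z\rightarrowtail W$, so it is admissible in $\mathcal A$. Conversely, consider $Y\twoheadrightarrow F\rightarrowtail W$ with $Y$ and $W$ closed. Then $F\in\mathcal F$, so the kernel is closed by (α). Lemma 4.1 factors the morphism into the $\mathcal C$-deflation $Y\to\overline F$ and the inflation $\overline F\rightarrowtail W$.

*The pair.* The subcategory $\mathcal P$ is additive and closed under retracts. A closed object $X$ lies in $\mathcal F$, so it has an inflation into a projective. A deflation $P\twoheadrightarrow X$ with $P\in\mathcal P$ is a right $\mathcal P$-approximation. Its kernel is closed by (α), so it is a deflation of $\mathcal C$. $\square$

## 5. Proof of Theorem 2.1

Both constructions respect equivalences. It remains to compute their composites.

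**Starting from a pair $(\mathcal E,\mathcal M)$.** By Lemma 3.1 and Proposition 3.4, $h\colon\mathcal E\to\mathcal C$ is an equivalence of categories that identifies $\mathcal M$ with $\mathcal P$. It preserves conflations, by (1) applied to a deflation.

Suppose that $h$ takes $X\to Y\xrightarrow{g}Z$ to a $\mathcal C$-conflation. Then $X\to Y$ is a kernel of $g$, and $[g]\in\mathcal T$. Let $r\colon M_Z\twoheadrightarrow Z$ be the precover. By Lemma 3.2(c), there is a deflation $q\colon M'\twoheadrightarrow M_Z$ with $M'\in\mathcal M$ such that the composite
$$hM'\to hM_Z\to hZ\to[g]$$
vanishes. Evaluating at $1_{M'}$ shows that the deflation $rq$ factors through $g$. By (S5), $g$ is a deflation. Hence $(\mathcal E,\mathcal M)\simeq(\mathcal C,\mathcal P)$.

**Starting from a Morita–Tachikawa category $\mathcal A$.** The functor
$$H\colon\mathcal A\to\operatorname{Mod}\mathcal P,\qquad A\mapsto\mathcal A(-,A)|_{\mathcal P},$$
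is exact, and it is fully faithful by Lemma 3.1. The objects of $\mathcal A$ are the cokernels of the $\mathcal A$-admissible morphisms $f$ between projectives, and $H(\operatorname{coker}f)=[f]$. By Proposition 4.2, these $f$ are exactly the $\mathcal C$-admissible morphisms between objects of $\mathcal P$. So the essential image of $H$ is the category $\operatorname{mod}_{\rm adm}\mathcal P$ of the pair $(\mathcal C,\mathcal P)$.

Suppose that $H$ takes $A'\to A\xrightarrow{g}A''$ to a short exact sequence. By full faithfulness, $A'\to A$ is a kernel of $g$. Since $Hg$ is epic, a deflation $P\twoheadrightarrow A''$ with $P\in\mathcal P$ factors through $g$. By (S5), $g$ is a deflation. Hence $\mathcal A\simeq\operatorname{mod}_{\rm adm}\mathcal P$ as exact categories. $\square$

## 6. Proof of Theorem A

Let $(\mathcal E,\mathcal M)$ be a pair and $\mathcal A=\operatorname{mod}_{\rm adm}\mathcal M$. Call $\mathcal M$ *$n$-rigid* if $\operatorname{Ext}^i_{\mathcal E}(\mathcal M,\mathcal M)=0$ for $0<i<n$.

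**Lemma 6.1.** *Let $j\ge1$, and suppose that $\mathcal M$ is $j$-rigid. For $M,N\in\mathcal M$ and any conflation $K\overset{k}{\rightarrowtail}M\overset{p}{\twoheadrightarrow}X$,*
$$\operatorname{Ext}^j_{\mathcal A}([k],hN)\cong\ker\bigl(p^*\colon\operatorname{Ext}^j_{\mathcal E}(X,N)\to\operatorname{Ext}^j_{\mathcal E}(M,N)\bigr).$$

*Proof.* Use the long exact sequences of the given conflation and of $hK\rightarrowtail hM\twoheadrightarrow[k]$. For $j=1$, both sides are the cokernel of $\mathcal E(M,N)\to\mathcal E(K,N)$.

For $j>1$, the left side is $\operatorname{Ext}^{j-1}_{\mathcal A}(hK,hN)$, because $hM$ is projective. The right side is $\operatorname{Ext}^{j-1}_{\mathcal E}(K,N)$, by rigidity. These agree by the case $j-1$ applied to $\Omega K\rightarrowtail M_K\twoheadrightarrow K$, since $[\Omega K\to M_K]=hK$ and $\operatorname{Ext}^{j-1}_{\mathcal E}(M_K,N)=0$. $\square$

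**Proposition 6.2.**

(a) *Condition* (C1) *is equivalent to* (A5).

(b) *The subcategory $\mathcal M$ is $n$-rigid if and only if* (A3) *holds.*

(c) *If* (C1) *holds and $\mathcal M$ is $n$-rigid, then* (C3) *is equivalent to* (A4).

*Proof.* (a) Assume (C1). In the notation of (2), choose a left $\mathcal M$-approximation $C\rightarrowtail M$. The composite
$$[f]\twoheadrightarrow[m]\rightarrowtail hC\rightarrowtail hM$$
is admissible, and it is a left $\mathcal P$-approximation by (3).

Conversely, a left $\mathcal P$-approximation of $hX$ comes from a left $\mathcal M$-approximation $X\to M$. Choose an inflation $X\rightarrowtail M'$ with $M'\in\mathcal M$. Then $X\to M\oplus M'$ is a left approximation, and it is an inflation by (S2).

(b) We use induction on $n$. Both conditions hold for $n=1$. To pass from $n=j$ to $n=j+1$, we may assume that both hold for $n=j$. We must show that
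$$\operatorname{Ext}^j_{\mathcal E}(\mathcal M,\mathcal M)=0\iff\operatorname{Ext}^{j+1}_{\mathcal A}(\mathcal T,\mathcal P)=0.$$
The objects of $\mathcal T$ are the $[p]$ for deflations $p\colon M\twoheadrightarrow X$ with $M,X\in\mathcal M$. Let $k$ be the kernel of such a $p$, and let $N\in\mathcal M$. By (1) and Lemma 6.1,
$$\operatorname{Ext}^{j+1}_{\mathcal A}([p],hN)\cong\operatorname{Ext}^{j}_{\mathcal A}([k],hN)\cong\ker p^*\subseteq\operatorname{Ext}^j_{\mathcal E}(X,N).$$
It remains to see that every class in $\operatorname{Ext}^j_{\mathcal E}(X,N)$ lies in one of these kernels. The class of an extension
$$0\to N\to\cdots\to E\xrightarrow{e}X\to0$$
is killed by $e^*$. So it is killed by $p^*$, where $p$ is the composite $M_E\twoheadrightarrow E\twoheadrightarrow X$.

(c) If $f$ is an admissible morphism between objects of $\mathcal M$, then $h(\ker f)$ is a second syzygy of $[f]$ by (1). Every $X\in\mathcal E$ is the kernel of such an $f$, by two applications of (C1). Also, $h\Omega X$ is a syzygy of $hX$. Since $\mathcal P=h\mathcal M$, condition (A4) is therefore equivalent to
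$$\Omega^{n-1}X\in\mathcal M\quad\text{for all }X\in\mathcal E.\tag{5}$$

For $n=1$, both (5) and (C3) say that $\mathcal M=\mathcal E$. Let $n\ge2$. Rigidity gives $\mathcal M\subseteq\mathcal L\cap\mathcal R$. For $L\in\mathcal L$ and $Y\in\mathcal E$, dimension shifting gives
$$\operatorname{Ext}^1_{\mathcal E}(L,\Omega Y)\cong\operatorname{Ext}^i_{\mathcal E}(L,\Omega^iY)\qquad(0<i<n).\tag{6}$$

If $L\in\mathcal M$, the left side vanishes, because $M_Y\to Y$ is an approximation and $\operatorname{Ext}^1_{\mathcal E}(L,M_Y)=0$. Taking $Y=\Omega^{n-1-i}X$ shows that $\Omega^{n-1}X\in\mathcal R$ for every $X$. So $\mathcal R=\mathcal M$ implies (5).

Now assume (5), and let $L\in\mathcal L$. Taking $Y=L$ and $i=n-1$ in (6) gives $\operatorname{Ext}^1_{\mathcal E}(L,\Omega L)=0$. So $M_L\twoheadrightarrow L$ splits, and $L\in\mathcal M$. We have shown
$$\mathcal R=\mathcal M\ \Longrightarrow\ (5)\ \Longrightarrow\ \mathcal L=\mathcal M .$$
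By (C1) and (C2), $(\mathcal E^{\rm op},\mathcal M^{\rm op})$ satisfies the same hypotheses, with $\mathcal L$ and $\mathcal R$ exchanged. So $\mathcal L=\mathcal M$ implies $\mathcal R=\mathcal M$, and all three conditions are equivalent. $\square$

By Propositions 3.4 and 6.2, $\mathcal M$ is $n$-cluster tilting if and only if $\mathcal A$ is $n$-Auslander. The bijection of Theorem 2.1 therefore restricts to the one claimed in Theorem A. $\blacksquare$

## 7. The version with dominant dimension

The second theorem of [EN] follows quickly. Recall that $\operatorname{dom.dim}\mathcal A\ge n+1$ means that every projective $P$ has an exact sequence
$$0\to P\to J^0\to\cdots\to J^n\to B\to0\tag{7}$$
in which each $J^i$ is projective and injective.

**Corollary 7.1** ([EN, Theorem B]). *Under Theorem A, the $n$-cluster tilting subcategories of exact categories with enough injectives correspond to the exact categories $\mathcal A$ with enough projectives such that:*

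- *$\operatorname{gl.dim}\mathcal A\le n+1\le\operatorname{dom.dim}\mathcal A$;*
- *every morphism with target in $\mathcal T$ is admissible;*
- (A5) *holds.*

*Proof.* Suppose that $\mathcal E$ has enough injectives. Only the dominant dimension needs proof. An injective $J$ of $\mathcal E$ lies in $\mathcal R=\mathcal M$. Consider (1) with $X,Y\in\mathcal M$. By (3), a morphism $[k]\to hJ$ corresponds to a morphism $\operatorname{im}f\to J$, which extends to $Y$. So $\operatorname{Ext}^1([f],hJ)=0$, and $hJ$ is projective and injective.

Apply $h$ to the beginning $0\to N\to J^0\to\cdots\to J^n$ of an injective resolution of $N\in\mathcal M$. The result is exact in $\operatorname{Mod}\mathcal M$ by $n$-rigidity, and its maps are admissible in $\mathcal A$ by (1). This gives (7) for $P=hN$.

Conversely, let $\mathcal A$ satisfy the listed conditions, and let $\mathcal J$ be its subcategory of projective-injectives. Every projective has an inflation into an object of $\mathcal J$, so $\mathcal T=\{T\mid\operatorname{Hom}(T,\mathcal J)=0\}$. We check the three missing axioms.

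- (A1): Let $K$ be the kernel of an admissible left $\mathcal P$-approximation $A\twoheadrightarrow F\rightarrowtail P$. A morphism from $K$ to an object of $\mathcal J$ extends to $A$. The extension factors through $P$, so the morphism is zero. Thus $K\in\mathcal T$ and $F\in\mathcal F$.
- (A2): If $T'\rightarrowtail T$ with $T\in\mathcal T$, then $T'\in\mathcal T$, because the objects of $\mathcal J$ are injective.
- (A3): Let $T\in\mathcal T$ and $1\le i\le n$, and let $Z^i$ be the image of $J^{i-1}\to J^i$ in (7). Then $\operatorname{Ext}^i(T,P)$ is a quotient of $\operatorname{Hom}(T,Z^i)\subseteq\operatorname{Hom}(T,J^i)=0$.

So $\mathcal A$ is $n$-Auslander. The inflations of $\mathcal C$ are those of $\mathcal A$ between closed objects. Hence the objects of $\mathcal J$ are injective in $\mathcal C$, and every object of $\mathcal C\subseteq\mathcal F$ has an inflation into one of them. $\square$
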